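\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\E}{{\mathcal E}}

\numberwithin{equation}{section}

\begin{document}

\title[Maximal Johnson-Schechtman inequalities]{Maximal Johnson-Schechtman inequalities for noncommutative martingales and their exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiao, Sukochev, Zanin and Zhou estimated a sum of noncommutative martingale differences by their disjoint sum, from above in interpolation spaces for $(L_1,L_2)$ and from below in interpolation spaces for $(L_2,L_\infty)$. We strengthen both estimates and determine their exact range. In the upper estimate the sum can be replaced by the maximal function. More precisely, for a symmetric quasi-Banach space $E\subset L_1$, the partial sums always factor as $a^{1-\theta}u_na^\theta$, with contractions $u_n$ and with $\|a\|_E$ controlled by the disjoint sum, if and only if $E\in Int(L_1,L_2)$ and $0<\theta<1$. No condition on the Boyd indices is involved. The lower estimate has a dual strengthening. The interpolation hypotheses are necessary even for the original inequalities and for classical martingales. We also obtain $\Phi$-moment versions with the optimal universal constant $4$.
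\end{abstract}

\maketitle

\section{Introduction}

Rosenthal's inequality \cite{R} states that, for $2<p<\infty$, the $L_p$-norm of a sum of independent mean zero random variables is equivalent to the $L_p\cap L_2$-norm of the sum of their disjoint copies. Johnson and Schechtman \cite{JS} carried this over to symmetric spaces $E$ on $(0,1)$ which contain some $L_p$, $p<\infty$. In their theorem the disjoint sum is measured by
$$\|f\|_{Z_E^2}=\|\mu(f)\chi_{(0,1)}\|_E+\|f\|_{L_1+L_2},$$
where $\mu(f)$ is the decreasing rearrangement of $f$.

Martingale differences were treated by Astashkin, Sukochev and Wong \cite{ASW} in the classical case and by Jiao, Sukochev, Zanin and Zhou \cite{JSZZ} in the noncommutative case. For a sequence $(x_k)_{k\geq0}$ of martingale differences in a noncommutative probability space $(\M,\tau)$, write
$$S_n=\sum_{k=0}^nx_k,\qquad X=\sum_{k\geq0}x_k\otimes e_k,$$
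so that the disjoint sum $X$ is affiliated with $\M\bar\otimes\ell_\infty$. The main result of \cite{JSZZ}, Theorem 1.1 there, says that for a symmetric quasi-Banach space $E$ on $(0,1)$,
\begin{align}
\Big\|\sum_{k\geq0}x_k\Big\|_{E(\M)}&\lesssim_E\|X\|_{Z_E^2}&&\text{if }E\in Int(L_1,L_2),\label{upper}\\
\|X\|_{Z_E^2}&\lesssim_E\Big\|\sum_{k\geq0}x_k\Big\|_{E(\M)}&&\text{if }E\in Int(L_2,L_\infty).\label{lower}
\end{align}
Here $\lesssim$ denotes an inequality up to a constant which depends only on the subscripts. The Burkholder inequalities of \cite{JSZZ} have since been extended in \cite{RWX}, and distributional martingale inequalities were developed in \cite{JSWZ}. We know of no later work which strengthens \eqref{upper} and \eqref{lower} on their whole range or decides whether their hypotheses are necessary. This paper does both.

For $0\leq\theta\leq1$, the maximal quasi-norm of a sequence $(y_n)$ is
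$$\|(y_n)\|_{E(\M;\ell_\infty^\theta)}=\inf\big\{\|a\|_{E(\M)}:\ a\geq0,\ y_n=a^{1-\theta}u_na^\theta,\ \|u_n\|_\infty\leq1\big\}.$$
In the commutative case it equals $\|\sup_n|y_n|\|_E$ for every $\theta$. For self-adjoint $y_n$ and $\theta=1/2$ the factorization means that $-a\leq y_n\leq a$. For $\theta=1$ it means that $|y_n|^2\leq a^2$. Our first main result is the following.

\begin{theorem}\label{main upper}
Let $E\subset L_1(0,1)$ be a symmetric quasi-Banach space and let $0\leq\theta\leq1$. The inequality
\begin{equation}\label{maximal}
\|(S_n)_{n\geq0}\|_{E(\M;\ell_\infty^\theta)}\lesssim_{E,\theta}\|X\|_{Z_E^2}
\end{equation}
holds for all noncommutative martingales if and only if $E\in Int(L_1,L_2)$ and $0<\theta<1$. Up to a scalar factor, one operator $a$ serves for all such $E$ and $\theta$.
\end{theorem}

Some cases of \eqref{maximal} are accessible by known results. If $\theta=1/2$ and Doob's inequality holds in $E(\M)$ (see Junge \cite{J} and Dirksen \cite{Di}), it follows from \eqref{upper}. For $E=L_p$ it can be extracted from the asymmetric inequalities of Junge \cite{J} and of Hong, Junge and Parcet \cite{HJP}; see \cite{RWZ} for related work in symmetric spaces. However, Doob's inequality fails whenever the lower Boyd index of $E$ is $1$. The classical ways around this are also unavailable: the Davis inequality is false for noncommutative martingales \cite{JX}, and the Marcinkiewicz theorem for noncommutative maximal norms fails for non-positive maps \cite{CR}. Theorem \ref{main upper} needs neither Boyd indices nor separability nor the Fatou property.

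The lower estimate has a dual improvement. Let $d_k=\E_k-\E_{k-1}$ be the martingale difference operators.

\begin{theorem}\label{main lower}
Let $E$ be a symmetric quasi-Banach space on $(0,1)$. The inequality
\begin{equation}\label{dual}
\Big\|\sum_{k\geq0}d_k(y_k)\otimes e_k\Big\|_{Z_E^2}\lesssim_E\|y_0\|_{E(\M)}
\end{equation}
holds for all filtrations and all sequences $y_0\geq y_1\geq\dots\geq0$ in $L_1(\M)$ if and only if $E\in Int(L_2,L_\infty)$.
\end{theorem}

Constant sequences $(y_k)$ give back \eqref{lower}, after an operator is split into four positive ones. The necessity of the interpolation conditions in both theorems comes from the following converse to \cite[Theorem 1.1]{JSZZ}.

\begin{theorem}\label{converse}
Let $E$ be a symmetric quasi-Banach space on $(0,1)$.
\begin{enumerate}[{\rm (i)}]
\item If the inequality in \eqref{upper} holds for all martingales in $\M=L_\infty(0,1)$, then $E\cap L_1\in Int(L_1,L_2)$.
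\item If the inequality in \eqref{lower} holds for all martingales in $\M=L_\infty(0,1)$, then $E\in Int(L_2,L_\infty)$.
\end{enumerate}
\end{theorem}

Since $Z_E^2=Z_{E\cap L_1}^2$, both conditions are also sufficient. In particular, the two inequalities hold together only for $E=L_2$. This removes the assumption in \cite[Theorem 1.2]{JSZZ} that $E$ is a separable Banach space. Characterizations of a similar kind for the noncommutative Khintchine inequalities are due to Cadilhac \cite{Ca}.

Our last main result concerns $\Phi$-moments.

\begin{theorem}\label{main phi}
\begin{enumerate}[{\rm (i)}]
\item Let $(x_k)_{k\geq0}$ be self-adjoint martingale differences with $X\in L_1+L_2$. There is an operator $a\geq0$ such that $-a\leq S_n\leq a$ for all $n$ and
$$\tau(\Phi(a))\leq4\sum_{k\geq0}\tau(\Phi(x_k))$$
for every Orlicz function $\Phi$ with $\Phi'$ concave on $(0,\infty)$.
\item Let $y_0\geq y_1\geq\dots\geq0$ belong to $L_2(\M)$. Then
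$$\sum_{k\geq0}\tau(\Phi(d_k(y_k)))\leq4\,\tau(\Phi(y_0))$$
for every Orlicz function $\Phi$ with $\Phi'(0)=0$ and $\Phi'$ convex on $[0,\infty)$.
\end{enumerate}
In both parts the constant $4$ is best possible for $\Phi(t)=t^2$.
\end{theorem}

The class of functions in (i) is the one used for scalar martingales, without a maximal function, in \cite{AR,Pi}. We do not determine the best constant for other individual $\Phi$, nor for an individual space $E$. The corresponding strengthening of \cite[Theorem 1.6]{JSZZ} is Corollary \ref{phi cor}.

Theorem \ref{main upper} is proved in Section 3, Theorems \ref{main lower} and \ref{main phi} in Section 4, and Theorem \ref{converse}, independently of these, in Section 5.

\section{Preliminaries}

\subsection{Symmetric operator spaces}
Let $(\N,\tau)$ be a von Neumann algebra with a normal semifinite faithful trace, and let $L_0(\N)$ be the algebra of $\tau$-measurable operators. The singular value function is
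$$\mu(t,x)=\inf\{\|xq\|_\infty:\ q\text{ a projection},\ \tau(1-q)\leq t\}.$$
The infimum is attained at the spectral projection $e_{[0,\mu(t,x)]}(|x|)$; see \cite{FK}. The letter $\M$ is reserved for algebras with $\tau(1)=1$.

A nonzero quasi-Banach function space $E$ on $(0,1)$ is symmetric if $f\in E$ and $\mu(g)\leq\mu(f)$ imply $g\in E$ and $\|g\|_E\leq\|f\|_E$. Such a space contains the constants, dilations are bounded on it, and inclusions between such spaces are continuous. We put $\|x\|_{E(\M)}=\|\mu(x)\|_E$ and $\|x\|_{Z_E^2}=\|\mu(x)\|_{Z_E^2}$. Every inequality includes the assertion that its left side is finite when its right side is. We recall from \cite[(2.1)]{JSZZ} that
\begin{equation}\label{sum}
\int_0^1\mu(t,x)\,dt+\Big(\int_1^\infty\mu(t,x)^2dt\Big)^{1/2}\leq4\|x\|_{L_1+L_2}.
\end{equation}

An Orlicz function is a nonzero even convex function $\Phi:\mathbb R\to\mathbb R_+$ with $\Phi(0)=0$. It is $2$-convex ($2$-concave) if $t\mapsto\Phi(\sqrt t)$ is convex (concave).

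\subsection{Interpolation}
For $p<q$ we write $E\in Int(L_p,L_q)$ if $L_q(0,1)\subset E\subset L_p(0,1)$ and every linear operator which is bounded on $L_p$ and on $L_q$ is bounded on $E$. Set
$$K(r,x;L_p,L_q)=\inf\{\|u\|_p+r\|v\|_q:\ x=u+v\},\qquad K(r,x)=K(r,x;L_1,L_2).$$
Then $K(r,x)=K(r,\mu(x))$ (see \cite{PX}), and $K(r,x)\geq\min\{1,r\}\|x\|_{L_1+L_2}$. For a function $h$ on $(0,\infty)$ and $c>0$,
\begin{equation}\label{dilation}
K(r,h(c\,\cdot))\leq\max\{c^{-1},c^{-1/2}\}K(r,h).
\end{equation}
The next theorem is due to Lorentz and Shimogaki \cite{LSh} and Sparr \cite{Sp}; see \cite{CSZ} for the quasi-Banach setting.

\begin{theorem}\label{calderon}
Let $(p,q)=(1,2)$ or $(2,\infty)$, and let $E\in Int(L_p,L_q)$. If $f\in E$ and $K(r,g;L_p,L_q)\leq K(r,f;L_p,L_q)$ for all $r>0$, then $\|g\|_E\lesssim_E\|f\|_E$.
\end{theorem}

\begin{lemma}\label{Z lemma}
Let $E\in Int(L_1,L_2)$, $a\in L_1(\M)$ and $X\in L_0(\N)$. If $K(r,a)\leq K(r,X)$ for all $r>0$, then $\|a\|_{E(\M)}\lesssim_E\|X\|_{Z_E^2}$.
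\end{lemma}

\begin{proof}
Let $\kappa=\|X\|_{L_1+L_2}$ and $f=(\mu(X)+\kappa)\chi_{(0,1)}$. Then $K(r,f)\geq\kappa\min\{1,r\}$. For $r\leq1$, \eqref{sum} gives
$$K(r,a)\leq K(r,\mu(X)\chi_{(0,1)})+4r\kappa\leq5K(r,f).$$
For $r\geq1$ we have $K(r,a)=\|a\|_1=K(1,a)\leq\kappa\leq K(r,f)$. Apply Theorem \ref{calderon}.
\end{proof}

\subsection{Noncommutative martingales}
A filtration is an increasing sequence of von Neumann subalgebras with trace preserving conditional expectations $\E_n$, $n\geq0$. We set $\E_{-1}=0$. The map $d_k$ is an orthogonal projection in $L_2$ and has norm at most $2$ in $L_1$. Martingale differences are operators $x_k\in L_1$ with $d_k(x_k)=x_k$.

Series of differences are understood in $L_1(\M)$, and \eqref{lower} refers to convergent series. If $X\in L_1+L_2$, the series always converges, being the sum of an absolutely convergent series in $L_1$ and an orthogonal series in $L_2$. If moreover $S_n=a^{1-\theta}u_na^\theta$ with $a\in L_1(\M)$ and contractions $u_n$, then $\sum_kx_k=a^{1-\theta}ua^\theta$ for a weak$^*$ cluster point $u$ of $(u_n)$. Hence $\mu(2t,\sum_kx_k)\leq\mu(t,a)$, so that \eqref{maximal} implies \eqref{upper}.

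We use Cuculescu's inequality \cite{Cu} in its standard semifinite form: for $0\leq z\in L_1(\N)$ and $t>0$ there is a projection $q$ with
\begin{equation}\label{cuculescu}
\tau(1-q)\leq t,\qquad\sup_n\|q\E_n(z)q\|_\infty\leq\|z\|_1/t.
\end{equation}

\section{Maximal disjointification inequalities in symmetric operator spaces}

Measuring maximal functions by cutting with projections, and assembling a majorant from dyadic projections, are ideas from \cite{HJP,Di,CR}. Here we cut different amounts on the two sides. For a sequence $y=(y_n)$ in $L_0(\N)$ and $s,t\geq0$, define
$$\beta_y(s,t)=\inf\Big\{\sup_n\|py_nq\|_\infty:\ \tau(1-p)\leq s,\ \tau(1-q)\leq t\Big\},$$
where $p,q$ are projections in $\N$. For integers $m\geq0$ put
$$\beta_y^m(t)=\beta_y(2^{-m}t,t).$$
We shall see that the decreasing functions $\beta^m_y$ satisfy strong type estimates at both endpoints, with constants of order $\sqrt{1+m}$.

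\begin{lemma}\label{beta}
Let $y,y'$ be sequences in $L_0(\N)$ and let $c\in L_0(\N)$.
\begin{enumerate}[{\rm (i)}]
\item $\beta_{y+y'}(s+s',t+t')\leq\beta_y(s,t)+\beta_{y'}(s',t')$.
\item $\beta_{yc}(s,t+t')\leq\beta_y(s,t)\mu(t',c)$, where $yc=(y_nc)$.
\item If $y_n=\E_n(z)$, then
$$\beta_y(s,t)\leq\frac{\|z\|_1}{\sqrt{st}},\qquad\beta_y(0,t)\leq\frac{\|z\|_2}{\sqrt t},\qquad\beta_y(0,0)\leq\|z\|_\infty.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take infima of projections.

For (ii), let $p,q$ be admissible for $\beta_y(s,t)$. Choose $q_1$ with $\tau(1-q_1)\leq t'$ and $\|cq_1\|_\infty\leq\mu(t',c)$. The kernel projection $q_2$ of $(1-q)c$ satisfies $\tau(1-q_2)\leq\tau(1-q)\leq t$. For $q'=q_1\wedge q_2$ we have $py_ncq'=(py_nq)(cq')$, which proves (ii).

The matrix $\left(\begin{smallmatrix}|z^*|&z\\z^*&|z|\end{smallmatrix}\right)$ is positive and $\E_n$ is completely positive. Therefore
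$$\|p\E_n(z)q\|_\infty^2\leq\|p\E_n(|z^*|)p\|_\infty\|q\E_n(|z|)q\|_\infty,$$
and the first bound in (iii) follows from \eqref{cuculescu}. The second follows from \eqref{cuculescu} and $|\E_n(z)|^2\leq\E_n(|z|^2)$. The third is clear.
\end{proof}

\begin{lemma}\label{L2}
If $z\in L_2(\N)$ and $y_n=\E_n(z)$, then $\|\beta_y^m\|_2\lesssim\sqrt{1+m}\,\|z\|_2$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(z)$, fix $t>0$ and put $s=2^{-m}t$. Split $z=z_1+z_2+z_3$ by multiplying on the right by the spectral projections of $|z|$ for the intervals $(\mu(s),\infty)$, $(\mu(t),\mu(s)]$ and $[0,\mu(t)]$. Then
$$\mu(z_1)\leq\mu\chi_{(0,s)},\qquad\mu(z_2)\leq\min\{\mu,\mu(s)\}\chi_{(0,t)},\qquad\|z_3\|_\infty\leq\mu(t).$$
By Lemma \ref{beta} (i) and (iii),
$$\beta_y^m(2t)\leq\beta_y(s,2t)\leq\frac{2^{-m/2}}s\int_0^s\mu+\Big(2^{-m}\mu(s)^2+\frac1t\int_s^t\mu^2\Big)^{1/2}+\mu(t).$$
Take norms in $L_2(dt)$. The first term contributes at most $2\|z\|_2$, by Hardy's inequality. The second contributes $(1+m\ln2)^{1/2}\|z\|_2$, by Fubini's theorem. The third contributes $\|z\|_2$.
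\end{proof}

\begin{lemma}\label{L1}
Let $x_k\in L_1(\M)$ be arbitrary and let $S=(S_n)$ be the sequence of partial sums. Then $\|\beta_S^m\|_1\lesssim\sqrt{1+m}\,\sum_k\|x_k\|_1$.
\end{lemma}

\begin{proof}
Assume that the right side is finite, and let $x_k=v_k|x_k|$ be the polar decomposition. In $\N=\M\bar\otimes B(\ell_2)$ consider
$$A=\sum_{k\geq0}v_k|x_k|^{1/2}\otimes e_{0k},\qquad B=\sum_{k\geq0}|x_k|^{1/2}\otimes e_{k0},\qquad P_n=\sum_{k\leq n}1\otimes e_{kk}.$$
Then $\|A\|_2^2=\|B\|_2^2=\sum_k\|x_k\|_1$ and $S_n\otimes e_{00}=AP_nB$. The maps
$$z\mapsto P_nzP_n+\sum_{k>n}(1\otimes e_{kk})z(1\otimes e_{kk})$$
are the conditional expectations of a filtration of $\N$, and they send $A$ to $y_n=AP_n$. So Lemma \ref{L2} applies to $y$.

Let $e=1\otimes e_{00}$. For a projection $p\in\N$ we have $\tau(e-p\wedge e)\leq\tau(1-p)$. Hence $\beta_S$, computed in $\M$, is at most $\beta_{yB}$, computed in $\N$. Lemma \ref{beta} (ii) now gives
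$$\beta_S^m(2t)\leq\beta_S(2^{-m}t,2t)\leq\beta_y^m(t)\mu(t,B).$$
The assertion follows by the Cauchy-Schwarz inequality.
\end{proof}

\begin{proposition}\label{factorization}
Let $(x_k)_{k\geq0}$ be martingale differences with $X\in L_1+L_2$. There is a positive $a\in L_1(\M)$ such that
$$K(r,a)\lesssim K(r,X),\qquad r>0,$$
and such that, for every $0<\theta<1$, we have $S_n=a^{1-\theta}u_na^\theta$ with $\sup_n\|u_n\|_\infty\lesssim_\theta1$.
\end{proposition}

\begin{proof}
We may assume that $\kappa=\|X\|_{L_1+L_2}>0$. Put
$$\gamma_m=\beta_S^m+\beta_{S^*}^m+\kappa\chi_{(0,1]},\qquad S^*=(S_n^*).$$

\emph{Step 1: the size of $\gamma_m$.} Let $X=Z'+Z''$ with $Z'=\sum_kz_k'\otimes e_k\in L_1$ and $Z''=\sum_kz_k''\otimes e_k\in L_2$. Then $S=S'+S''$, where $S'$ and $S''$ are the martingales with differences $d_k(z_k')$ and $d_k(z_k'')$. Lemmas \ref{beta} (i), \ref{L1} and \ref{L2} give
$$\beta_S^m(2t)\leq\beta_{S'}^m(t)+\beta_{S''}^m(t),\qquad\|\beta_{S'}^m\|_1+r\|\beta_{S''}^m\|_2\lesssim\sqrt{1+m}\,(\|Z'\|_1+r\|Z''\|_2).$$
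The same applies to $S^*$. Also $K(r,\kappa\chi_{(0,1]})\leq\kappa\min\{1,r\}\leq K(r,X)$. Thus
$$K(r,\gamma_m)\lesssim\sqrt{1+m}\,K(r,X).$$
Let $\varepsilon_m=\frac1{16}(1+m)^{-2}$, so that $\sum_m\varepsilon_m<1/8$, and set
$$g(t)=\sum_{m\geq0}(1+m)^{-4}\gamma_m(\varepsilon_mt),\qquad t>0.$$
By \eqref{dilation},
\begin{equation}\label{g bound}
K(r,g)\lesssim\sum_{m\geq0}(1+m)^{-3/2}K(r,X)\lesssim K(r,X).
\end{equation}
The function $g$ is decreasing, hence finite everywhere, and it is positive on $(0,1]$.

\emph{Step 2: a partition of the identity.} Let $i\geq j\geq0$ and $m=i-j$. Since $\kappa>0$, the definition of $\gamma_m(\varepsilon_m2^{-j})$ provides projections $p_{ij},q_{ij}$ with
$$\tau(1-p_{ij})\leq2\varepsilon_m2^{-i},\qquad\tau(1-q_{ij})\leq2\varepsilon_m2^{-j},$$
such that, for all $n$,
$$\max\{\|p_{ij}S_nq_{ij}\|_\infty,\|p_{ij}S_n^*q_{ij}\|_\infty\}\leq\gamma_m(\varepsilon_m2^{-j})\leq(1+m)^4g(2^{-j}).$$
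For $l\geq0$, let $Q_l$ be the infimum of all $p_{ij}$ with $i\geq l$ and all $q_{ij}$ with $j\geq l$. These projections increase, and
$$\tau(1-Q_l)\leq4\cdot2^{1-l}\sum_m\varepsilon_m\leq2^{-l}.$$
So the projections $\pi_0=Q_0$ and $\pi_l=Q_l-Q_{l-1}$, $l\geq1$, have sum $1$. For $i\geq j$ we have $\pi_i\leq p_{ij}$ and $\pi_j\leq q_{ij}$. Using adjoints when $i<j$, we obtain
\begin{equation}\label{blocks}
\|\pi_iS_n\pi_j\|_\infty\leq(1+|i-j|)^4g(2^{-\min\{i,j\}}),\qquad i,j\geq0.
\end{equation}

\emph{Step 3: the operator $a$.} Define
$$\alpha_j=\sum_{h=0}^j2^{h/4}g(2^{h-j}),\qquad a=\sum_{j\geq0}\alpha_j\pi_j.$$
Then $\alpha_j\geq g(2^{-j})$ and $\alpha_{j+1}\geq2^{1/4}\alpha_j$. If $j\geq1$ and $2^{-j}\leq t<2^{1-j}$, then
$$\mu(t,a)\leq\|aQ_j\|_\infty\leq\alpha_j\leq\sum_{h\geq0}2^{h/4}g(2^{h-1}t).$$
By \eqref{dilation} and \eqref{g bound},
$$K(r,a)\lesssim\sum_{h\geq0}2^{h/4-h/2}K(r,g)\lesssim K(r,X).$$

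Let $\delta=\frac14\min\{\theta,1-\theta\}$. We have $\alpha_i^{1-\theta}\alpha_j^\theta\geq2^{\delta|i-j|}\alpha_{\min\{i,j\}}$. For $h\in\mathbb Z$, the terms of
$$u_{n,h}=\sum_{i-j=h}\alpha_i^{\theta-1}\alpha_j^{-\theta}\,\pi_iS_n\pi_j$$
have orthogonal left supports and orthogonal right supports. Hence \eqref{blocks} gives $\|u_{n,h}\|_\infty\leq(1+|h|)^42^{-\delta|h|}$, and $u_n=\sum_hu_{n,h}$ satisfies $\|u_n\|_\infty\lesssim_\theta1$. Finally, $S_n$ and $a^{1-\theta}u_na^\theta$ have the same compression by every $Q_l$, so they are equal.
\end{proof}

We next show that the endpoints $\theta=0,1$ fail in every space.

\begin{proposition}\label{endpoint}
Let $E\subset L_1(0,1)$ be a symmetric quasi-Banach space and let $L\geq2$. The algebra $\M$ of $2^L\times2^L$ matrices contains a self-adjoint martingale such that $\|X\|_{Z_E^2}\lesssim_E1$ and
$$\|(S_n)\|_{E(\M;\ell_\infty^0)}=\|(S_n)\|_{E(\M;\ell_\infty^1)}\gtrsim_E\sqrt L.$$
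\end{proposition}

\begin{proof}
Put $N=2^L$ and use the matrix indices $0,\dots,N-1$. For $2\leq l\leq L$, let $I_l$ be the set of the $2^{l-1}$ odd multiples of $2^{L-l}$ among these indices, and let $J_l=[2^{l-1}/N,2^l/N)$. For $c=(c_2,\dots,c_L)$ with positive entries write $\|c\|=\|\sum_lc_l\chi_{J_l}\|_E$. Fix $c$ with $\|c\|=1$ for which $\prod_lc_l$ is at least half of its supremum under this constraint. By homogeneity,
\begin{equation}\label{product}
\|c'\|\geq\frac12\Big(\prod_{l=2}^Lc_l'/c_l\Big)^{1/(L-1)}\quad\text{for every }c'.
\end{equation}

Let $\M_k$ be spanned by the diagonal matrices and the matrix units $e_{ij}$ with $i,j\leq k$. Define $x_k=c_l(e_{0k}+e_{k0})$ for $k\in I_l$, and $x_k=0$ for the other $k$. These are martingale differences. Their disjoint sum is the sum of two operators equimeasurable with $\sum_lc_l\chi_{J_l}$. As $E\subset L_1$, it follows that $\|X\|_{Z_E^2}\lesssim_E1$.

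Suppose that $S_n=u_na$ with $a\geq0$ and $\|u_n\|_\infty\leq1$. Define operators on $\mathbb C^N$ by
$$(V\xi)_n=N^{-1/2}(S_n\xi)_0,\qquad(W\xi)_n=N^{-1/2}(u_n\xi)_0,\qquad0\leq n<N.$$
Then $V=Wa$, and the Hilbert-Schmidt norm of $W$ is at most $1$. Let $\sigma_1\geq\sigma_2\geq\dots$ denote singular values. The numbers $\omega_l=2^l\sigma_{2^{l-2}}(W)^2$ therefore satisfy $\sum_l\omega_l\leq8$.

If $\xi$ is supported in $I_l$, then $(S_n\xi)_0=c_l\sum_{k\leq n}\xi_k$. The value of this sum at each $n\in I_l$ is kept for at least $2^{L-l}$ indices. Hence
$$\|V\xi\|^2\geq2^{-l}c_l^2\sum_{n\in I_l}\Big|\sum_{k\leq n}\xi_k\Big|^2\geq2^{-l-2}c_l^2\|\xi\|^2.$$
Consequently
$$2^{-l/2-1}c_l\leq\sigma_{2^{l-1}}(V)\leq\sigma_{2^{l-2}}(W)\,\sigma_{2^{l-2}}(a).$$
Thus $\mu(t/4,a)\geq c_l':=c_l/(2\sqrt{\omega_l})$ for $t\in J_l$. By \eqref{product} and the inequality between the arithmetic and geometric means,
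$$\|a\|_{E(\M)}\gtrsim_E\|c'\|\geq\frac14\Big(\frac{L-1}8\Big)^{1/2}.$$
The case $\theta=0$ follows by taking adjoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main upper}]
If $E\in Int(L_1,L_2)$ and $0<\theta<1$, combine Proposition \ref{factorization} with Lemma \ref{Z lemma}. The operator $a$ in that proposition depends on neither $E$ nor $\theta$.

Conversely, \eqref{maximal} implies the inequality in \eqref{upper}, so $E\in Int(L_1,L_2)$ by Theorem \ref{converse} (i). Proposition \ref{endpoint} excludes $\theta=0$ and $\theta=1$.
\end{proof}

\section{Disjointification inequalities: the $\Phi$-moment case}

For $\lambda>0$ let $H_\lambda(t)=t^2-(|t|-\lambda)_+^2$. If $x\in(L_1+L_2)(\N)$, then
\begin{equation}\label{huber}
\tau(H_\lambda(|x|))=\min\{\|u\|_2^2+2\lambda\|v\|_1:\ x=u+v\}.
\end{equation}
Indeed, let $x=w|x|$ be the polar decomposition. Equality holds for $u=u_0:=w\min\{|x|,\lambda\}$. For any other decomposition,
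$$\tau(H_\lambda(|x|))=2\Re\,\tau(u_0^*(u+v))-\|u_0\|_2^2\leq\|u\|_2^2+2\lambda\|v\|_1.$$
In particular, the left side of \eqref{huber} is convex in $x$ and is continuous on $L_1$.

For $\theta=1/2$ there is an explicit majorant. It is built by an operator version of Lindley's recursion \cite{Li} for the reflected random walk. In the commutative case $b_n$ below is the running maximum of $0,S_0,\dots,S_n$.

\begin{lemma}\label{recursion}
Let $z_k\in L_1(\M)$ be self-adjoint, let $Z=\sum_kz_k\otimes e_k$, and let $S_n=\sum_{k\leq n}d_k(z_k)$. Define $b_{-1}=0$ and
$$b_n=b_{n-1}+(S_n-b_{n-1})_+,\qquad n\geq0.$$
Then $(b_n)$ is positive, increasing and adapted, $b_n\geq S_n$, and
$$\tau(H_\lambda(b_n-S_n))\leq\sum_k\tau(H_{2\lambda}(z_k)),\qquad\|b_n\|_1\leq\|Z\|_1,\qquad\|b_n\|_2\leq2\|Z\|_2.$$
\end{lemma}

\begin{proof}
Put $x_n=d_n(z_n)$, $w_n=b_n-S_n$ and $w_{-1}=0$. Then
$$w_n=(w_{n-1}-x_n)_+\geq0,\qquad b_n-b_{n-1}=(x_n-w_{n-1})_+\geq0.$$
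Take the optimal decompositions in \eqref{huber}: $w_{n-1}=u+v$ for the parameter $\lambda$, and $z_n=u'+v'$ for $2\lambda$. The operator $u$ is a function of $w_{n-1}$, so it is orthogonal to $d_n(u')$. Hence
\begin{align*}
\tau(H_\lambda(w_n))&\leq\tau(H_\lambda(w_{n-1}-x_n))\leq\|u-d_n(u')\|_2^2+2\lambda\|v-d_n(v')\|_1\\
&\leq\|u\|_2^2+\|u'\|_2^2+2\lambda\|v\|_1+4\lambda\|v'\|_1=\tau(H_\lambda(w_{n-1}))+\tau(H_{2\lambda}(z_n)).
\end{align*}
Summation gives the first estimate. Letting $\lambda\to\infty$ in it yields $\|w_n\|_2\leq\|Z\|_2$. Since $\|S_n\|_2\leq\|Z\|_2$, the third estimate follows.

Finally, $w_{n-1}\geq0$ implies $\tau(b_n-b_{n-1})\leq\tau((x_n)_+)$. For $n\geq1$ we have $\tau(x_n)=0$, so $\tau((x_n)_+)=\frac12\|x_n\|_1\leq\|z_n\|_1$. For $n=0$ we have $\|x_0\|_1\leq\|z_0\|_1$. This proves the second estimate.
\end{proof}

\begin{proposition}\label{phi upper}
In the setting of Lemma \ref{recursion}, let $Z\in L_1+L_2$. There is a positive $a\in L_1(\M)$ such that $-a\leq S_n\leq a$ for all $n$ and
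$$\tau(\Phi(a))\leq4\sum_k\tau(\Phi(z_k))$$
for every Orlicz function $\Phi$ with $\Phi'$ concave on $(0,\infty)$.
\end{proposition}

\begin{proof}
Let $b_n'$ be the sequence of Lemma \ref{recursion} for $(-z_k)$, and put $a_n=b_n+b_n'$. This sequence increases, and $-a_n\leq S_n\leq a_n$. Write $a_n=(b_n-S_n)+(b_n'+S_n)$. Convexity and the identity $H_\lambda(t)=4H_{\lambda/2}(t/2)$ give
$$\tau(H_\lambda(a_n))\leq2\tau(H_{\lambda/2}(b_n-S_n))+2\tau(H_{\lambda/2}(b_n'+S_n))\leq4\sum_k\tau(H_\lambda(z_k)).$$
The right side is finite and $H_1(t)\geq2t-1$, so $\tau(a_n)$ is bounded. Therefore $a_n$ increases to a limit $a$ in $L_1$, and the assertion holds for every $H_\lambda$.

By monotone convergence it holds for $t^2=\lim_{\lambda\to\infty}H_\lambda(t)$ and for $|t|=\lim_{\lambda\to0}H_\lambda(t)/(2\lambda)$. The integral representation of the concave function $\Phi'$ gives
$$\Phi(t)=c_0|t|+c_1t^2+\int_{(0,\infty)}H_\lambda(t)\,d\nu(\lambda)$$
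with $c_0,c_1\geq0$ and a positive measure $\nu$ (compare \cite{AR,Pi}). It remains to integrate.
\end{proof}

\begin{proposition}\label{phi lower}
If $y_0\geq y_1\geq\dots\geq0$ belong to $L_2(\M)$, then
$$\sum_{k\geq0}\tau\big((|d_k(y_k)|-\lambda)_+^2\big)\leq4\,\tau\big((y_0-\lambda)_+^2\big),\qquad\lambda\geq0.$$
\end{proposition}

\begin{proof}
Fix $N$ and put $x_k=d_k(y_k)$. Let $z_k={\rm sgn}(x_k)(|x_k|-\lambda)_+$ for $k\leq N$, and $z_k=0$ for $k>N$. Let $Z$, $S_n$ and $b_n$ be associated with $(z_k)$ as in Lemma \ref{recursion}. Summation by parts gives
\begin{align*}
\|Z\|_2^2+\lambda\|Z\|_1&=\sum_{k\leq N}\tau(x_kz_k)=\sum_{k\leq N}\tau(y_kd_k(z_k))\\
&=\sum_{k<N}\tau((y_k-y_{k+1})S_k)+\tau(y_NS_N)\leq\tau(y_0b_N).
\end{align*}
Since $y_0\leq\lambda+(y_0-\lambda)_+$, the last two estimates of Lemma \ref{recursion} show that
$$\tau(y_0b_N)\leq\lambda\|Z\|_1+2\|(y_0-\lambda)_+\|_2\|Z\|_2.$$
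Thus $\|Z\|_2\leq2\|(y_0-\lambda)_+\|_2$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main phi}]
Part (i) is Proposition \ref{phi upper} with $z_k=x_k$. In part (ii) we have $\Phi(t)=\int_{[0,\infty)}(|t|-\lambda)_+^2d\nu(\lambda)$ for a positive measure $\nu$, so we may integrate Proposition \ref{phi lower}.

Let $\Phi(t)=t^2$ and let $\M$ be commutative. Then (i) is Doob's inequality in $L_2$. For finitely many positive $h_n$ and $y_k=\sum_{n\geq k}h_n$, part (ii) is its dual form $\|\sum_n\E_n(h_n)\|_2\leq2\|\sum_nh_n\|_2$. Doob's constant $2$ is well known to be optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main lower}]
Let $E\in Int(L_2,L_\infty)$ and $y_0\in E(\M)$. Put $X=\sum_kd_k(y_k)\otimes e_k$, $g=\mu(X)\chi_{(0,1)}$ and $f=2\mu(y_0)$. By Proposition \ref{phi lower}, $\|(g-\lambda)_+\|_2\leq\|(f-\lambda)_+\|_2$ for all $\lambda\geq0$. Since
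$$K(r,h;L_2,L_\infty)=\inf_{\lambda\geq0}\big(\|(|h|-\lambda)_+\|_2+r\lambda\big),$$
Theorem \ref{calderon} gives $\|g\|_E\lesssim_E\|y_0\|_{E(\M)}$. Also $\|X\|_{L_1+L_2}\leq\|X\|_2\leq2\|y_0\|_2\lesssim_E\|y_0\|_{E(\M)}$. This proves \eqref{dual}.

Conversely, \eqref{dual} implies the inequality in \eqref{lower}, and Theorem \ref{converse} (ii) applies.
\end{proof}

\begin{corollary}\label{phi cor}
Let $\Phi$ be an Orlicz function.
\begin{enumerate}[{\rm (i)}]
\item Let $\Phi$ be $2$-concave and let $(x_k)$ be as in Theorem \ref{main phi} {\rm (i)}. There is $a\geq0$ with $-a\leq S_n\leq a$ for all $n$ and
$$\tau(\Phi(a))\lesssim\int_0^1\Phi(\mu(t,X))\,dt+\Phi(\|X\|_{L_1+L_2}).$$
\item Let $\Phi$ be $2$-convex, let $(y_k)$ be as in Theorem \ref{main phi} {\rm (ii)}, and let $X=\sum_kd_k(y_k)\otimes e_k$. Then
$$\int_0^1\Phi\big(\tfrac12\mu(t,X)\big)\,dt+\Phi\big(\tfrac12\|X\|_2\big)\leq3\,\tau(\Phi(y_0)).$$
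\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $Z'=Xe_{(\mu(1,X),\infty)}(|X|)$ and $Z''=X-Z'$. Then $\mu(Z')\leq\mu(X)\chi_{(0,1)}$, and $\|Z''\|_2\leq4\|X\|_{L_1+L_2}$ by \eqref{sum}. Let $a'$ and $a''$ be the operators given by Proposition \ref{phi upper} for $Z'$ and $Z''$, and put $a=a'+a''$.

The function $\Phi(t)/t$ is quasi-concave, so it lies between $\phi/2$ and $\phi$ for a concave increasing $\phi$. Hence $\Phi(t)$ is equivalent to $\int_0^t\phi$ with absolute constants, and $\tau(\Phi(a'))\lesssim\int_0^1\Phi(\mu(t,X))\,dt$. By Jensen's inequality, $\tau(\Phi(a''))\leq\Phi(\|a''\|_2)\leq\Phi(2\|Z''\|_2)$. Convexity and $\Phi(2t)\leq4\Phi(t)$ finish the proof.

(ii) Here $\Phi$ is a positive mixture of the functions $(t^2-\lambda^2)_+$. For $t,\lambda\geq0$,
$$(t^2/4-\lambda^2)_+\leq\tfrac13(t-\lambda)_+^2,\qquad(t-\lambda)_+^2\leq(t^2-\lambda^2)_+.$$
So Proposition \ref{phi lower} bounds the first term by $\frac43\tau(\Phi(y_0))$. The second is at most $\Phi(\|y_0\|_2)\leq\tau(\Phi(y_0))$, by Jensen's inequality.
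\end{proof}

\section{Necessity of the interpolation assumptions}

Call a function on $(0,1)$ \emph{dyadic} if its nonzero values are integer powers of $2$. The martingales below live on $(0,1)\times(0,1)^{\mathbb N}$, which is isomorphic to $(0,1)$. The first coordinate is known at time $0$, and the other coordinates supply independent randomness for the successive steps. We write $|A|$ for the measure of $A$ and $S_\infty=\sum_kx_k$.

\begin{lemma}\label{transport}
Let $a_j,b_j\geq0$, $j\in\mathbb Z$, satisfy $\sum_{j\geq k}a_j\leq\sum_{j\geq k}b_j<\infty$ for all $k$. There are numbers $\nu_{ij}\geq0$, vanishing unless $i\geq j$, such that
$$\sum_i\nu_{ij}=a_j,\qquad\sum_j\nu_{ij}\leq b_i.$$
The same holds with the order of $\mathbb Z$ reversed.
\end{lemma}

\begin{proof}
Let $A_j=(\sum_{l>j}a_l,\sum_{l\geq j}a_l]$ and define $B_i$ in the same way from $(b_l)$. Each family consists of disjoint intervals, and $A_j\subset\bigcup_{i\geq j}B_i$. Take $\nu_{ij}=|A_j\cap B_i|$.
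\end{proof}

\begin{proposition}\label{models}
Let $f,g\in L_1(0,1)$ be dyadic. In each of the following cases the hypothesis is assumed for all $\lambda=2^k$, $k\in\mathbb Z$, and there is an $L_1$-convergent martingale with the stated properties.
\begin{enumerate}[{\rm (a)}]
\item If $\int_{\{g\geq\lambda\}}g^2\leq\int_{\{f\geq\lambda\}}f^2<\infty$, then $|S_\infty|\leq f$ and $\mu(X)=\mu(g)$.
\item If $\int_{\{g\leq\lambda\}}g^2\leq\int_{\{f\leq\lambda\}}f^2$, then $|S_\infty|=g$ and $\mu(X)\leq\mu(f)$.
\item If $\int_{\{g\geq\lambda\}}g\leq\int_{\{f\geq\lambda\}}f$ and $\varepsilon>0$, then $|S_\infty|\geq g$ and $X=X'+X''$, where $\mu(X')\leq2\mu(f)$ and $\max\{\|X''\|_2,\|X''\|_\infty\}\leq\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $F_i=|\{f=2^i\}|$ and $G_j=|\{g=2^j\}|$. Recall that the simple symmetric random walk, started at $0$ and stopped at $\pm n$, makes $n^2$ steps on average. Outside the sets $A_{ij}$ chosen below, the martingale is $0$.

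(a) Apply Lemma \ref{transport} to $a_j=4^jG_j$ and $b_i=4^iF_i$. Choose disjoint sets $A_{ij}\subset\{f=2^i\}$ of measure $4^{-i}\nu_{ij}$. Over $A_{ij}$, run the symmetric walk with steps $\pm2^j$ until it reaches $\pm2^i$. Then $|S_n|\leq f$ for all $n$, and the set $\{|X|=2^j\}$ has measure $\sum_i4^{-i}\nu_{ij}4^{i-j}=G_j$.

(b) Apply the reversed form of the lemma to the same sequences, so that $\nu_{ij}=0$ unless $i\leq j$. Partition $\{g=2^j\}$ into sets $A_{ij}$ of measure $4^{-j}\nu_{ij}$. Over $A_{ij}$, run the walk with steps $\pm2^i$ until it reaches $\pm2^j$. Then $|S_n|\leq g$ and $|S_\infty|=g$, and the set $\{|X|=2^i\}$ has measure $\sum_j4^{-j}\nu_{ij}4^{j-i}\leq F_i$.

(c) Apply the lemma to $a_j=2^jG_j$ and $b_i=2^iF_i$, and partition $\{g=2^j\}$ into sets $A_{ij}$ of measure $2^{-j}\nu_{ij}$. Choose integers $N_j\geq\max\{2^j/\varepsilon,4^j/\varepsilon^2\}$. Over $A_{ij}$, take independent mean zero steps with the two values $2^{i+1}$ and $-2^j/N_j$. Stop after the first positive step or after $N_j$ steps, whichever comes first. The final value is either $-2^j$ or at least $2^{i+1}-2^j\geq2^j$. Thus $|S_\infty|\geq g$. Also $\sum_k\|x_k\|_1\leq2\|g\|_1$.

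Let $X'=X_+$ and $X''=-X_-$. Each step over $A_{ij}$ is positive with probability at most $2^{j-i-1}/N_j$. Hence the set $\{X'=2^{i+1}\}$ has measure at most $\sum_j2^{-j}\nu_{ij}2^{j-i-1}\leq F_i$. Finally, $\|X''\|_\infty\leq\varepsilon$ and $\|X''\|_2^2\leq\sum_jG_j4^j/N_j\leq\varepsilon^2$.
\end{proof}

The splitting of $g$ in the next proof is the usual device from the description of interpolation spaces for couples of $L_p$-spaces; compare \cite{Sp,CSZ}.

\begin{proof}[Proof of Theorem \ref{converse}]
(i) Let $T$ be a contraction on $L_1$ and on $L_2$, and let $0\neq h\in E\cap L_1$. Choose dyadic functions with $4|h|\leq f\leq8|h|$ and $g\leq|Th|\leq2g$. Put $M_\lambda(t)=\min\{t^2,\lambda t\}$, so that $M_\lambda\leq H_\lambda\leq2M_\lambda$ on $[0,\infty)$. By \eqref{huber}, $\int H_\lambda(|Th|)\leq\int H_\lambda(|h|)$. Therefore
\begin{align*}
\int_{\{g\leq\lambda\}}g^2+\lambda\int_{\{g\geq\lambda\}}g&\leq2\int M_\lambda(g)\leq4\int M_\lambda(|h|)\\
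&\leq\int M_\lambda(f)\leq\int_{\{f\leq\lambda\}}f^2+\lambda\int_{\{f\geq\lambda\}}f.
\end{align*}
So for each $\lambda=2^j$ the inequality in hypothesis (b) or the one in hypothesis (c) of Proposition \ref{models} is true. Let $J$ be the set of those $j$ for which the former is true. Put $g_1=\sum_{j\in J}2^j\chi_{\{g=2^j\}}$ and $g_2=g-g_1$.

The pair $(f,g_1)$ satisfies hypothesis (b) for every $\lambda=2^k$. Indeed, use the largest $j\leq k$ in $J$; if there is none, the left side is zero. Similarly $(f,g_2)$ satisfies hypothesis (c), by means of the smallest $j\geq k$ outside $J$. Apply the assumed inequality to the two resulting martingales, with $\varepsilon=\|f\|_1$. We get
$$\|g_1\|_E+\|g_2\|_E\lesssim_E\|f\|_E+\|f\|_1.$$
Hence $\|Th\|_E\lesssim_E\|h\|_E+\|h\|_1$, and $T$ is bounded on $E\cap L_1$. If $\|v\|_2=1$, the map $u\mapsto(\int u)v$ is a contraction on $L_1$ and on $L_2$ which sends $1$ to $v$. So $L_2\subset E$, and (i) is proved.

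(ii) Let $T$ be a contraction on $L_2$ and on $L_\infty$, and let $h\in E\cap L_2$. The number $\|(|h|-\lambda)_+\|_2$ is the $L_2$-distance from $h$ to the ball of radius $\lambda$ in $L_\infty$, so $T$ does not increase it. Choose dyadic functions with $2|h|\leq f\leq4|h|$ and $g\leq|Th|\leq2g$. Then
$$\int_{\{g\geq2\lambda\}}g^2\leq4\int(|Th|-\lambda)_+^2\leq4\int(|h|-\lambda)_+^2\leq\int_{\{f\geq2\lambda\}}f^2.$$
For the martingale of Proposition \ref{models} (a), the assumed inequality gives
$$\|Th\|_E\leq2\|X\|_{Z_E^2}\lesssim_E\|f\|_E\leq4\|h\|_E.$$

It remains to see that $E\subset L_2$. For a bounded nonzero $h\geq0$, apply the last estimate to the contraction $Tu=\|h\|_2^{-1}(\int uh)\chi_{(0,1)}$. It gives $\|h\|_2\lesssim_E\|h\|_E$. By truncation and monotone convergence, this holds for all $h\in E$. Thus $E\in Int(L_2,L_\infty)$.
\end{proof}

\end{document}
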